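\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}

\title[The zero-mass problem under partial confinement]
{A Sharp Liouville Theorem, Edge Solitons, and Symmetry for Partially
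Confined Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider positive solutions of
$$
 -\Delta u+|y|^2u-du=g(u),\qquad (y,z)\in\R^d\times\R^m,\qquad N=d+m,
$$
the partially confined Schr\"odinger equation at the bottom of its continuous
spectrum. We prove a Liouville theorem of Gidas--Spruck type: for $g(u)=u^p$
with $1<p\le\frac{N+2}{N-2}$, and more generally for superlinear $g$ under the
Pohozaev sign condition, there is no bounded positive solution. No decay,
symmetry, or finite energy is assumed. The exponent is sharp whenever it
exceeds the Serrin exponent $\frac m{m-2}$ of the free variables.

We also answer two questions of Chen, Wang, Zhang and Zhong. First,
finite-energy zero-mass solutions exist for every $m\ge5$. They occur for $p$
just below $\frac{m+2}{m-2}$ and, if $m\ge d+3$, just above $\frac{N+2}{N-2}$.
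If $m\le d+1$, there is no bounded one just above $\frac m{m-2}$. Second, every
bounded positive finite-energy solution is block-radial up to translation, for
every $C^1$ nonlinearity with $g(0)=g'(0)=0$.

The main tool is an extension of an arbitrary bounded solution by one radial
variable of formal dimension zero. The extension is monotone, hence stable. Its
stability yields a local Pohozaev inequality and replaces the moving-plane
method in the free variables.
\end{abstract}
\maketitle

\section{Introduction}
Fix integers $d,m\ge1$ and put $N=d+m$. Points of $\R^N$ are denoted by
$x=(y,z)$, with $y\in\R^d$ and $z\in\R^m$. Standing waves in a trap that acts
only on $y$ solve
\begin{equation}\label{E:lambda}
 (H+\lambda)u=g(u),\qquad H:=-\Delta+|y|^2,
\end{equation}
and the energy space is $X:=\{u\in H^1(\R^N):|y|u\in L^2(\R^N)\}$; see
\cite{BBJV}. The spectrum of $H$ is $[d,+\infty)$, and positive solutions
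require $\lambda\ge-d$ \cite[Theorem~1.1(i)]{CWZZ}. This paper concerns the
borderline, or zero-mass, equation
\begin{equation}\label{E:zero}
 (H-d)u=g(u),\qquad u>0\quad\hbox{in }\R^N.
\end{equation}

Equation \eqref{E:zero} governs the limit of \eqref{E:lambda} as
$\lambda\downarrow-d$. Zhong \cite{Zhong} constructed a continuum of positive
solutions covering all frequencies $\lambda>-d$, and derived from it
uniqueness, stability, and multiplicity results. That theory takes a Liouville
property for \eqref{E:zero} as a hypothesis. The property is needed for bounded
solutions, since local limits of solutions of \eqref{E:lambda} need not have
finite energy.

For $g(u)=u^p$ and $m\ge3$, three exponents compete:
$$
 p_*:=\frac m{m-2},\qquad p_N:=\frac{N+2}{N-2},\qquad p_m:=\frac{m+2}{m-2}.
$$
Here $p_N>p_*$ exactly when $m\ge d+3$. Chen, Wang, Zhang and Zhong
\cite[Theorem~1.1]{CWZZ} excluded positive supersolutions for $p\le p_*$. They
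also excluded solutions \emph{of finite energy} for $p\le p_N$ and for
$p\ge p_m$. In \cite[Remark~1.4]{CWZZ} they asked whether, for $m\ge5$,
finite-energy solutions exist anywhere in the window
\begin{equation}\label{E:window}
 \max\{p_*,p_N\}<p<p_m.
\end{equation}
They also asked whether such solutions can exist for general $g$, and whether
they must then be symmetric.

Without confinement, the passage from the Serrin exponent to the Sobolev
exponent is the theorem of Gidas and Spruck \cite{GS}. For later developments
we refer to \cite{QS}, and to \cite{Mixed,OpenAI} for recent results on
nonlocal equations and systems; a localized Pohozaev estimate is obtained in
\cite{Mixed} by potential-theoretic means. Small solutions of \eqref{E:zero}
are described by a Lane--Emden equation in $\R^m$, so one might expect
nonexistence up to $p_m$. This turns out to be false. We prove:
\begin{enumerate}[label=(\roman*)]
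\item nonexistence of bounded solutions for $p\le p_N$, and for general
superlinear $g$ under the $N$-dimensional Pohozaev condition;
\item existence of solutions decaying like $|z|^{2-m}$ for $p$ just below $p_m$
and, when $p_N>p_*$, for $p$ just above $p_N$;
\item nonexistence of bounded finite-energy solutions for $p$ just above $p_*$
when $p_N<p_*$;
\item block-radial symmetry of all bounded finite-energy solutions, with no
sign, growth, or monotonicity condition on $g$.
\end{enumerate}
Consequently the Liouville hypothesis of \cite{Zhong} holds in every dimension
for all the model nonlinearities of that paper, but it does not follow from the
other hypotheses made there. Existence below a Sobolev exponent, together with
nonexistence above a Serrin exponent, has also been found on the lattice
\cite{GarayNovoa}. Related bubbling phenomena appear in \cite{BFP,DDM}.

The idea behind (i) and (iv) is as follows. Given a bounded solution $u$, we
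construct a function $U(x,r)$, nonincreasing in $r>0$, such that
$$
 (H-d)U-U_{rr}+\frac1rU_r=g(U),\qquad U(x,0)=u(x).
$$
Formally this is \eqref{E:zero} with $k$ more free variables, for radial
functions of these variables, at $k=0$. The weight $r^{-1}$ is the endpoint of
those used by Caffarelli and Silvestre \cite{CS}. Although $u$ may be very
unstable, monotonicity makes $U$ stable. Testing stability with
$\partial_{z_k}U$ gives one half of the Pohozaev identity for $u$, with an
error of lower order. When $u$ has finite energy, the infinitesimal rotation of
$U$ in the $(z_k,r)$-plane, divided by $U_r$, is constant by the argument of
Berestycki, Caffarelli and Nirenberg \cite{BCN,AC}. This is radial symmetry in
$z$.

In the confined variables we use three ideas from \cite{CWZZ}: the half-space
oscillator gap, the annihilation operator, and the Gaussian second-moment
inequality. We need them without integrability in $z$, and the last one in a
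quantitative form.

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:y} treats
the confined variables and Section~\ref{sec:extension} the extension.
Sections~\ref{sec:liouville} and~\ref{sec:symmetry} contain the proofs of (i)
and (iv), and Sections~\ref{sec:existence} and~\ref{sec:serrin} those of (ii)
and (iii). Section~\ref{sec:application} returns to \eqref{E:lambda}.

\section{Analytical framework and main results}\label{sec:results}

\subsection{Assumptions on the nonlinearity}
Set $G(s):=\int_0^sg(t)\dd t$. Throughout the paper we assume
\begin{equation}\tag{$\mathbf L_0$}\label{L0}
 g\in C^1([0,+\infty),\R),\qquad g(0)=g'(0)=0.
\end{equation}
The Liouville theorem uses two more conditions on an interval $(0,M]$:
\begin{gather}
 sg'(s)\ge\theta g(s)>0\quad\hbox{for some constant }\theta>1,
 \tag{$\mathbf L_1$}\label{L1}\\
 (N-2)\,sg(s)\le2N\,G(s).\tag{$\mathbf L_2$}\label{L2}
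\end{gather}
Both hold for every finite sum $g(s)=\sum_ja_js^{q_j}$ with $a_j>0$ and
$1<q_j\le p_N$. By a \emph{solution} of \eqref{E:zero} we always mean a bounded
positive classical solution. A function is \emph{block-radial} if it depends
only on $|y|$ and $|z|$. We write $\jp{x}:=(1+|x|^2)^{1/2}$ and
$\phi_0(y):=\pi^{-d/4}e^{-|y|^2/2}$.

\subsection{The zero-mass theorems}

\begin{theorem}[Liouville theorem at the spectral edge]\label{T:liouville}
Let $N\ge3$, and assume \eqref{L1}--\eqref{L2} on $(0,M]$. Then \eqref{E:zero}
has no solution with $u\le M$. In particular, it has no solution when
$g(u)=u^p$ and $1<p\le p_N$.
\end{theorem}

\begin{theorem}[Edge solitons]\label{T:existence}
Let $m\ge3$ and $g(u)=u^p$. There is $\delta=\delta(d,m)>0$ such that
\eqref{E:zero} has a block-radial solution in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $p_m-\delta<p<p_m$;
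\item $m\ge d+3$ and $p_N<p<p_N+\delta$.
\end{enumerate}
These solutions satisfy $u(y,z)\le u(0,z)e^{-|y|^2/2}$ and
$u(0,z)\asymp\jp z^{2-m}$. They belong to $X$ if and only if $m\ge5$.
\end{theorem}

\begin{theorem}[A gap above the Serrin exponent]\label{T:serrin}
Let $5\le m\le d+1$ and $g(u)=u^p$. There is $\delta=\delta(d,m)>0$ such that
\eqref{E:zero} has no solution in $L^2(\R^N)$ for $p_*<p<p_*+\delta$.
\end{theorem}

\begin{theorem}[Symmetry at the spectral edge]\label{T:symmetry}
Assume only \eqref{L0}, and let $u\in L^2(\R^N)$ be a solution of
\eqref{E:zero}. Then there is $a\in\R^m$ such that $u$ depends only on $|y|$
and $|z-a|$, and $u$ is strictly decreasing in each of them.
\end{theorem}

\begin{remark}[Sharpness]
Conditions \eqref{L1}--\eqref{L2} imply $g(s)\ge cs^{p_N}$ on $(0,M]$. For
$m\le d+2$, Theorem~\ref{T:liouville} therefore follows from the supersolution
theorem of \cite{CWZZ}. It is new for $m\ge d+3$, and in all these dimensions
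Theorem~\ref{T:existence}(ii) shows that $p_N$ is optimal. For $m\ge5$, the
upper end of \eqref{E:window} is always sharp. The lower end is sharp if
$m\ge d+3$ and, for bounded solutions, is not sharp if $m\le d+1$.
\end{remark}

\subsection{Consequences for the global continuum}
We recall the hypotheses of \cite{Zhong}. Condition $(\mathbf G_1)$ is
\eqref{L0} together with $g>0$ on $(0,+\infty)$. Condition $(\mathbf G_2)$ says
that $g$ and $g'$ are asymptotic to a positive multiple of $s^{\alpha-1}$ and
its derivative at zero, and likewise for $s^{\beta-1}$ at infinity, where
$2<\alpha<2m/(m-2)_+$ and $2<\beta<2N/(N-2)_+$. Condition $(\mathbf G_3)$
excludes block-radial solutions of \eqref{E:zero} satisfying a growth condition
on their derivatives, which is automatic by Lemma~\ref{L:envelope}. Condition
$(\mathbf G_4)$ is $sg(s)>2G(s)$ for $s>0$. Condition (Z) excludes positive
classical solutions of \eqref{E:zero} in $X$.

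\begin{corollary}[The Liouville hypothesis of the continuation theory]
\label{C:continuum}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $N\ge3$. Assume $(\mathbf G_1)$, $(\mathbf G_2)$, and that
$sg'(s)>g(s)$ and \eqref{L2} hold for all $s>0$. Then $(\mathbf G_3)$,
$(\mathbf G_4)$, and \textup{(Z)} hold. In particular, the elliptic conclusions
of \cite[Theorems~2.6--2.9 and Corollary~10.1]{Zhong} are valid for every
finite sum of subcritical powers with positive coefficients.
\item For every $d\ge1$ and $m\ge3$ there is a $g$ satisfying $(\mathbf G_1)$,
$(\mathbf G_2)$, and $(\mathbf G_4)$ for which $(\mathbf G_3)$ fails, and for
which \textup{(Z)} also fails if $m\ge5$. For this $g$, equation
\eqref{E:lambda} has positive block-radial solutions $u_j\in X$ with
$\lambda_j>-d$, $\lambda_j\to-d$, and
$\inf_j\int_{\R^d}\phi_0(y)u_j(y,0)\dd y>0$. Thus the lower-edge asymptotics
of \cite[Theorem~2.6(i)]{Zhong} are false without $(\mathbf G_3)$.
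\end{enumerate}
\end{corollary}

\section{Spectral preliminaries and the confined variables}\label{sec:y}

\subsection{Oscillator bounds and Gaussian localization}
Put
$$
 W(y):=|y|^2-d,\qquad A:=-\Delta+W,\qquad
 e(u):=\tfrac12\bigl(|\nabla_xu|^2+Wu^2\bigr)-G(u).
$$
The operator $-\Delta_y+W$ has ground state $\phi_0$ and eigenvalues
$0,2,4,\dots$. Hence
\begin{equation}\label{E:gap}
 \int_{\R^d}\bigl(|\nabla_yf|^2+Wf^2\bigr)\dd y
 \ge2\bigl\|f-\langle f,\phi_0\rangle\phi_0\bigr\|_{L^2(\R^d)}^2\ge0 .
\end{equation}
We localize in the free variables with
$$
 \psi=\psi_R(z):=e^{1-\jp{z/R}},\qquad R\ge1.
$$
Then $|\nabla\psi|\le\psi/R$, $|\Delta\psi|\le C\psi/R^2$, and
$\psi_R\uparrow1$ as $R\to\infty$. For a solution $u$ we set
$L:=\max\{|g'(s)|:0\le s\le\|u\|_\infty\}$.

\begin{lemma}[Envelope]\label{L:envelope}
Let $u$ be a solution and $\Gamma(x):=\jp y^4\sup_{B_2(x)}u$. Then
$$
 \jp y^4u+\jp y^2|\nabla u|+|\nabla^2u|\le C\Gamma,\qquad
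 \Gamma(x)\le Ce^{-|y|^2/8}.
$$
If $u\in L^2(\R^N)$, then $\Gamma\in L^2(\R^N)$, and in particular $u\in X$.
\end{lemma}

\begin{proof}
We have $(A-L)u\le0$. For $|y|\ge R_0$ with $R_0$ large, $W-L\ge1$, and both
$e^{-|y|^2/4}$ and $\Phi(x):=\sum_{i=1}^N\cosh x_i$ are supersolutions of
$A-L$. Comparing $u$ with $Ce^{-|y|^2/4}+\eps\Phi$ and letting $\eps\to0$ gives
$u\le Ce^{-|y|^2/4}$. The bounds on the derivatives are the interior gradient
and Schauder estimates for $\Delta u=Wu-g(u)$.

Testing $(A-L)u\le0$ with $\psi\jp y^ku$ gives
$\int\psi\jp y^{k+2}u^2\le C_k\int\psi\jp y^ku^2$. So if $u\in L^2$, then
$\jp y^ku\in L^2$ for every $k$. Since $-\Delta u\le(L+d)u$, we also have
$\sup_{B_2(x)}u\le C\|u\|_{L^2(B_3(x))}$. Hence $\Gamma\in L^2$.
\end{proof}

By this lemma we may multiply \eqref{E:zero} by $\psi u$, by
$\psi\,y\cdot\nabla_yu$, and by $\psi\,z\cdot\nabla_zu$, and integrate over
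$\R^N$. We obtain
\begin{align}
 \int\psi\bigl(|\nabla u|^2+Wu^2\bigr)
 &=\int\psi\,ug(u)+\frac12\int u^2\Delta\psi,\label{E:nehari}\\
 \int\psi\bigl(|\nabla_yu|^2-|y|^2u^2\bigr)
 &=d\int\psi\,e(u)-\int(\nabla\psi\cdot\nabla_zu)(y\cdot\nabla_yu),
 \label{E:virial-y}\\
 \int\psi|\nabla_zu|^2
 &=\int(m\psi+z\cdot\nabla\psi)e(u)
   -\int(\nabla\psi\cdot\nabla_zu)(z\cdot\nabla_zu).\label{E:virial-z}
\end{align}
The cutoff errors in \eqref{E:nehari} and \eqref{E:virial-y} carry a negative
power of $R$. Those in \eqref{E:virial-z} do not, so \eqref{E:virial-z} gives
no information unless the energy is known to be finite.
Proposition~\ref{P:pohozaev} will replace it.

\subsection{Moving planes without decay in the free variables}

\begin{lemma}[Symmetry in $y$]\label{L:y-symmetry}
Every solution is radial in $y$ and strictly decreasing in $|y|$.
\end{lemma}

\begin{proof}
For $t\ge0$ let $u^t(x):=u(2t-y_1,y_2,\dots,y_d,z)$, and put $w_t:=u-u^t$ on
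$\Sigma_t:=\{y_1>t\}$. Then
\begin{equation}\label{E:reflected}
 Aw_t=g(u)-g(u^t)-4t(y_1-t)u^t .
\end{equation}
Choose $s_0>0$ with $g'\le\frac12$ on $[0,s_0]$, and $h>0$ with
$Lh^2(1+\frac d2)\le\frac12$.

\smallskip
\noindent\emph{Step 1: if $w_t\le0$ on $\{u\ge s_0,\ y_1\ge t+h\}$, then
$w_t\le0$ on $\Sigma_t$.}
Let $\varphi:=e^{-\jp z/2}w_t^+$ on $\Sigma_t$, extended by zero, and let
$\mathfrak a:=\int(|\nabla\varphi|^2+W\varphi^2)$. By Lemma~\ref{L:envelope},
$\varphi\in X$. Its odd reflection in $y_1=0$ is orthogonal to $\phi_0$, so
\eqref{E:gap} gives $\|\varphi\|_2^2\le\mathfrak a/2$. Where $w_t>0$, the
quotient $(g(u)-g(u^t))/w_t$ is at most $L$, and it is at most $\frac12$ if
$y_1\ge t+h$. Testing \eqref{E:reflected} with $e^{-\jp z}w_t^+$ therefore
gives
$$
 \mathfrak a\le\frac34\|\varphi\|_2^2+L\int_{\{t<y_1<t+h\}}\varphi^2
 \le\frac38\mathfrak a+Lh^2\|\nabla\varphi\|_2^2\le\frac78\mathfrak a,
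$$
since $\|\nabla\varphi\|_2^2\le\mathfrak a+d\|\varphi\|_2^2$. Thus $\varphi=0$.

\smallskip
\noindent\emph{Step 2: the plane reaches the origin.}
The variable $y$ is bounded on $\{u\ge s_0\}$, so Step~1 applies for large $t$.
Let $t_0\ge0$ be the least number such that $w_t\le0$ on $\Sigma_t$ for all
$t\ge t_0$, and suppose $t_0>0$. By Step~1 there are $t_j\uparrow t_0$ and
points $x_j=(y^j,z^j)$ with
$$
 u(x_j)\ge s_0,\qquad y^j_1\ge t_j+h,\qquad w_{t_j}(x_j)>0.
$$
Along a subsequence, $y^j\to y^*$ and $u(y,z+z^j)\to\widetilde u$ in
$C^2_{\rm loc}$. The function
$\widetilde w:=\widetilde u-\widetilde u^{t_0}$ is nonpositive on
$\Sigma_{t_0}$ and vanishes at the interior point $(y^*,0)$. At this point
\eqref{E:reflected} gives $\Delta\widetilde w\ge4t_0hs_0>0$, which is
impossible at a maximum.

Hence $t_0=0$. The same holds for every direction in $\R^d$, so $u$ is radial
and nonincreasing in $|y|$. Strictness follows from
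$(A-g'(u))\partial_{y_1}u=-2y_1u$ and the strong maximum principle.
\end{proof}

\subsection{A quantitative second-moment inequality}

\begin{lemma}[Slice estimates]\label{L:slices}
Let $u$ be a solution. Assume that \eqref{L1} and $sg(s)\le\Theta G(s)$ hold on
$(0,\|u\|_\infty]$ for some $\Theta$. Put $u_*(z):=u(0,z)$. Then, with
constants independent of $z$,
\begin{gather}
 u(y,z)\le u_*(z)e^{-|y|^2/2},\qquad
 u\asymp u_*(z)\ \hbox{ on }B_4((0,z)),\label{E:slice1}\\
 \int_{\R^d}\bigl(u^2+|y|^2|\nabla u|^2\bigr)\dd y\le Cu_*^2,
 \label{E:slice2}\\
 c\,u_*g(u_*)\le\int_{\R^d}ug(u)\dd y
 \le C\int_{\R^d}\bigl(d-2|y|^2\bigr)u^2\dd y .\label{E:slice3}
\end{gather}
\end{lemma}

\begin{proof}
Put $q:=g(u)/u$ and $v:=-(\partial_{y_1}+y_1)u$. By
Lemma~\ref{L:y-symmetry}, $v$ is odd in $y_1$. Since
$(\partial_{y_1}+y_1)A=(A+2)(\partial_{y_1}+y_1)$,
\begin{equation}\label{E:annihilation}
 (A+2-q)v=(g'(u)-q)(-\partial_{y_1}u)\ge0\qquad\hbox{on }\{y_1>0\}.
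\end{equation}
The form of $A-q$ is nonnegative, because $(A-q)u=0$ and $u>0$. Let
$\varphi:=e^{-\jp z}\max\{-v,0\}$ on $\{y_1>0\}$. Testing
\eqref{E:annihilation} with $e^{-\jp z}\varphi$ gives
$2\|\varphi\|_2^2\le\|\varphi\|_2^2$. Hence $v\ge0$ for $y_1>0$, which is to
say that $u/\phi_0$ is nonincreasing in $|y|$. This is the first part of
\eqref{E:slice1}; the second is Harnack's inequality. Together they give
$\sup_{B_2(x)}u\le Cu_*(z)e^{-|y|^2/4}$, and \eqref{E:slice2} follows from
Lemma~\ref{L:envelope}.

The function $g$ is increasing, $G\le sg\le\Theta G$, and $G(s)/s^\Theta$ is
nonincreasing. Thus $g(ts)\ge\Theta^{-1}t^{\Theta-1}g(s)$ for $0<t\le1$. With
\eqref{E:slice1}, this yields $\int_{\R^d}ug(u)\dd y\asymp u_*g(u_*)$.

Let $x_0:=(2e_1,z)$. Since $-\partial_{y_1}u\ge y_1u$, condition \eqref{L1} and
\eqref{E:annihilation} give
$$
 (-\Delta+11)v\ge(A+2)v\ge(\theta-1)y_1g(u)\ge c\,g(u_*(z))
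 \qquad\hbox{on }B_1(x_0).
$$
By comparison, $v\ge c\,g(u_*(z))(1-|x-x_0|^2)$ on that ball. Finally,
$y_1v\ge0$ everywhere, and integration by parts gives
$$
 \int_{\R^d}(d-2|y|^2)u^2\dd y=2d\int_{\R^d}y_1uv\dd y\ge c\,u_*g(u_*).
$$
This proves \eqref{E:slice3}.
\end{proof}

\section{The monotone extension and a local Pohozaev inequality}
\label{sec:extension}

\subsection{Construction of the extension}
On $\Omega:=\R^N\times(0,+\infty)$ we use the measure
$\mathrm d\omega:=r\dd x\dd r$, and $\nabla$ denotes the gradient in $(x,r)$.

\begin{proposition}[Monotone extension]\label{P:extension}
For every solution $u$ there is $U\in C^2(\Omega)$ such that
\begin{gather}
 AU-U_{rr}+\frac1rU_r=g(U),\qquad 0<U\le u,\qquad U_r\le0,
 \label{E:extension}\\
 |\nabla U|+|\nabla^2U|+r^{-1}|\nabla(U-u)|+r^{-2}|U-u|\le C\Gamma(x),
 \label{E:extension-bounds}
\end{gather}
and, for every Lipschitz function $\xi$ with compact support in $\Omega$,
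\begin{equation}\label{E:stable}
 Q(\xi):=\int_\Omega\bigl(|\nabla\xi|^2+(W-g'(U))\xi^2\bigr)\dd\omega\ge0 .
\end{equation}
\end{proposition}

We first record some identities. For a solution $U$ of the equation in
\eqref{E:extension}, set
$$
 b:=\frac{U_r}r,\qquad
 \cL:=A-\partial_r^2-\frac1r\partial_r-g'(U).
$$
The operator $\cL$ is symmetric for $\mathrm d\omega$, with quadratic form $Q$.
A subscript $k$ denotes $\partial_{z_k}$. Since $g\in C^1$, the first
derivatives of $U$ lie in $W^{2,q}_{\rm loc}$ for every finite $q$, and
differentiation of the equation gives
\begin{equation}\label{E:L-identities}
 \cL b=0,\qquad \cL U_k=-2b_k=\cL(z_kb),\qquad \cL U=g(U)-Ug'(U)-2b.
\end{equation}
If $b\le0$ on a connected open set, the strong maximum principle shows that
$b\equiv0$ or $b<0$ there. In the second case Picone's identity gives
\begin{equation}\label{E:picone}
 Q(\xi)=\int b^2\bigl|\nabla(\xi/b)\bigr|^2\dd\omega
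\end{equation}
for Lipschitz $\xi$ with compact support in that set.

\begin{proof}[Proof of Proposition~\ref{P:extension}]
In the variable $s=r^2$ the equation reads $AU-4sU_{ss}=g(U)$.

\smallskip
\noindent\emph{Step 1: barriers.}
The function $u$ is a solution. Put $\vartheta:=e^{-(L+1)s}$ and
$\underline U:=\vartheta u$. We have
\begin{align*}
 \vartheta g(u)-g(\vartheta u)
 &=\vartheta\bigl(g(u)-g(\vartheta u)\bigr)-(1-\vartheta)g(\vartheta u)\\
 &\le2L(1-\vartheta)\vartheta u\le2L(L+1)s\,\underline U,
\end{align*}
while $4s\underline U_{ss}=4(L+1)^2s\,\underline U$. So $\underline U$ is a
subsolution.

\smallskip
\noindent\emph{Step 2: solutions on slabs.}
Let $D_j:=\R^N\times\{1/j<s<j\}$ for $j\ge2$. Put $K:=L+d+1$ and
$f(t):=g(t)+Kt$, so that $f$ is increasing on $[0,\|u\|_\infty]$ and
$W+K\ge1$. Starting from $U^0:=\underline U$, let $U^{i+1}$ be the bounded
solution of
$$
 (A+K-4s\partial_s^2)U^{i+1}=f(U^i)\ \hbox{ in }D_j,\qquad
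 U^{i+1}|_{s=1/j}=u,\qquad U^{i+1}|_{s=j}=\underline U .
$$
The barrier $\eps\Phi$ from Lemma~\ref{L:envelope} gives the maximum principle
for bounded functions, and existence follows by exhaustion. Hence
$\underline U\le U^i\le U^{i+1}\le u$. Local estimates up to the boundary show
that the gradients of the $U^i$ are bounded, uniformly in $i$.

The inequalities $\underline U\le U^{i+1}\le u$ and the boundary values force
$\partial_sU^{i+1}\le0$ on both faces of $D_j$. Moreover,
$$
 (A+K-4s\partial_s^2-4\partial_s)\,\partial_sU^{i+1}=f'(U^i)\,\partial_sU^i .
$$
By induction and the maximum principle, $\partial_sU^i\le0$ for all $i$. The
limit $U^{(j)}:=\lim_iU^i$ solves the equation in $D_j$ and is nonincreasing in
$s$. Its values on the two faces differ, so its $s$-derivative is strictly
negative. By \eqref{E:picone}, it satisfies \eqref{E:stable} for $\xi$ with
compact support in $D_j$.

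\smallskip
\noindent\emph{Step 3: passage to the limit.}
A subsequence of $U^{(j)}$ converges in $C^2_{\rm loc}(\Omega)$ to a function
$U$ with $\underline U\le U\le u$. It satisfies \eqref{E:extension} and
\eqref{E:stable}. The difference $w:=u-U$ satisfies
$$
 0\le w\le\min\{1,(L+1)r^2\}\,u,\qquad
 \Delta_xw+w_{rr}-\frac{w_r}r=Ww-g(u)+g(U).
$$
The right-hand side is bounded by $C\jp y^2w$. The gradient estimate on balls
of radius $\frac14\min\{r,1\}$ therefore gives
$|\nabla w|\le C\min\{r,1\}\jp y^2\sup_{B_1(x)}u$. On such a ball, the gradient
of the right-hand side is then bounded by a constant times the value of
$\Gamma$ at the center. The Schauder estimate gives $|\nabla^2w|\le C\Gamma$,
and \eqref{E:extension-bounds} follows.
\end{proof}

\subsection{The local Pohozaev inequality}

\begin{proposition}[Local Pohozaev inequality]\label{P:pohozaev}
Let $u$ be a solution, and assume \eqref{L1} on $(0,\|u\|_\infty]$. For
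$0<\eps<1$, $R\ge1$, and $1\le k\le m$,
\begin{equation}\label{E:pohozaev}
 (1-\eps)\int_{\R^N}\psi\,(\partial_{z_k}u)^2
 \le\int_{\R^N}\psi\,e(u)+\frac{C(\eps,\theta)}{R^2}\int_{\R^N}\psi\,u^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $U$ be the extension of $u$. Put
$\Psi(z,r):=\psi(z)e^{1-\jp{r/R}}$, $\eta:=\Psi^{1/2}$, and
$$
 \cM:=\int_{\R^N}\psi u^2,\qquad \cE:=\int_{\R^N}\psi\,e(u),\qquad
 \cB:=\int_\Omega\Psi b^2\dd\omega .
$$
All the integrals below converge by \eqref{E:extension-bounds}, which gives in
particular $|b|+r|b_k|\le C\Gamma$. Since
$\int_0^\infty e^{1-\jp{r/R}}r\dd r=2R^2$ and $U\le u$,
\begin{equation}\label{E:weights}
 0\le-\Psi_r\le\frac{r\Psi}{R^2},\qquad
 |\nabla\eta|^2\le\frac\Psi{2R^2},\qquad
 \int_\Omega U^2|\nabla\eta|^2\dd\omega\le\cM .
\end{equation}

Let $f$ be $U$ or $U_k$. Then $\eta f$ is Lipschitz and decays exponentially.
The set $\{r=0\}$ has zero capacity for $\mathrm d\omega$, as one sees with a
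logarithmic cutoff. Hence \eqref{E:stable} holds for $\xi=\eta f$. If $b<0$,
then by Fatou's lemma \eqref{E:picone} also holds for this $\xi$, with $\ge$ in
place of equality. Integration by parts on $\{r>\delta\}$ produces a boundary
term of size $O(\delta)$, so
\begin{equation}\label{E:IMS}
 Q(\eta f)=\int_\Omega\bigl(\Psi f\,\cL f+f^2|\nabla\eta|^2\bigr)\dd\omega .
\end{equation}

\smallskip
\noindent\emph{Step 1: an energy bound for $U$.}
This is the usual test for stable solutions; compare \cite{Farina}. We have
$$
 -2\int_\Omega\Psi Ub\dd\omega=-\iint\Psi\,\partial_r(U^2)\dd x\dd r
 =\cM+\iint\Psi_rU^2\dd x\dd r\le\cM .
$$
By \eqref{E:L-identities}, \eqref{E:weights}, and \eqref{E:IMS},
$$
 0\le Q(\eta U)\le\int_\Omega\Psi U\bigl(g(U)-Ug'(U)\bigr)\dd\omega+2\cM .
$$
Condition \eqref{L1} gives $(\theta-1)\int\Psi Ug(U)\dd\omega\le2\cM$.
Cancelling the terms containing $g'$ in the second inequality, we then find
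$\int(|\nabla(\eta U)|^2+W\eta^2U^2)\dd\omega\le C\cM$. The $y$-part of this
integral is nonnegative by \eqref{E:gap}. Since $G(s)\le sg(s)$, we obtain
\begin{equation}\label{E:caccioppoli}
 \int_\Omega\Psi\bigl(|\nabla_zU|^2+U_r^2+G(U)\bigr)\dd\omega\le C\cM .
\end{equation}
Here and in the next two steps $C$ depends only on $\theta$.

\smallskip
\noindent\emph{Step 2: the translation field.}
Let $\xi:=\eta U_k$. We claim that
\begin{equation}\label{E:picone-linear}
 Q(\xi)\ge\int_\Omega\bigl(2\eta(b\,\xi_k-\xi\,b_k)-\Psi b^2\bigr)\dd\omega .
\end{equation}
If $b\equiv0$, this is \eqref{E:stable}. If $b<0$, it follows from
\eqref{E:picone} and $|\nabla(\xi/b)|^2\ge2\eta\,(\xi/b)_k-\eta^2$. We use
\eqref{E:IMS} on the left of \eqref{E:picone-linear} and integrate
$2\eta b\,\xi_k$ by parts on the right:
$$
 -2\int\Psi U_kb_k\dd\omega+\int U_k^2|\nabla\eta|^2\dd\omega
 \ge-4\int\Psi U_kb_k\dd\omega-\int\Psi_kU_kb\dd\omega-\cB .
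$$
On the other hand,
$$
 -2\int\Psi U_kb_k\dd\omega=-\iint\Psi\,\partial_r(U_k^2)\dd x\dd r
 \ge\int_{\R^N}\psi\,u_k^2-\frac1{R^2}\int\Psi U_k^2\dd\omega .
$$
With \eqref{E:caccioppoli}, these two inequalities give
\begin{equation}\label{E:K-B}
 \int_{\R^N}\psi\,u_k^2\le\cB+CR^{-1}(\cB\cM)^{1/2}+CR^{-2}\cM .
\end{equation}

\smallskip
\noindent\emph{Step 3: the energy balance in $r$.}
Multiply $U_r/r=U_{rr}-AU+g(U)$ by $\Psi U_r$ and integrate with respect to
$\mathrm dx\dd r$. Since $U=u$ and $U_r=0$ at $r=0$,
\begin{align*}
 \cB&=\iint\Psi\,\partial_r\bigl(\tfrac12U_r^2-e(U)\bigr)\dd x\dd r
      -\int b\,\nabla_z\Psi\cdot\nabla_zU\dd\omega\\
 &=\cE+\iint(-\Psi_r)\bigl(\tfrac12U_r^2-e(U)\bigr)\dd x\dd r
      -\int b\,\nabla_z\Psi\cdot\nabla_zU\dd\omega .
\end{align*}
By \eqref{E:gap}, $-\int e(U)\dd y\le\int G(U)\dd y$. Thus \eqref{E:weights}
and \eqref{E:caccioppoli} give
\begin{equation}\label{E:B-E}
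 \cB\le\cE+CR^{-1}(\cB\cM)^{1/2}+CR^{-2}\cM .
\end{equation}
By Young's inequality, \eqref{E:K-B} and \eqref{E:B-E} become
$$
 \int\psi\,u_k^2\le\Bigl(1+\frac\eps2\Bigr)\cB+C_\eps R^{-2}\cM,\qquad
 \Bigl(1-\frac\eps2\Bigr)\cB\le\cE+C_\eps R^{-2}\cM .
$$
Since $(1-\eps)(1+\frac\eps2)\le1-\frac\eps2$, this proves \eqref{E:pohozaev}.
\end{proof}

\section{The Liouville theorem for bounded solutions}\label{sec:liouville}

\begin{proof}[Proof of Theorem~\ref{T:liouville}]
Suppose that $u\le M$ is a solution. Lemma~\ref{L:slices} applies with
$\Theta=2^*:=2N/(N-2)$. Put
$$
 \cN:=\int_{\R^N}\psi\,ug(u),\qquad \cE:=\int_{\R^N}\psi\,e(u),\qquad
 \cD:=\frac1{R^2}\int_{\R^m}\psi\,u_*^2\dd z .
$$
The constants below do not depend on $R$. By \eqref{E:nehari}, \eqref{E:gap},
\eqref{E:slice2}, and \eqref{L2},
\begin{equation}\label{E:two-bounds}
\begin{gathered}
 \int\psi|\nabla_zu|^2\le\cN+C\cD,\\
 N\cE\le\frac N2\cN-N\int\psi\,G(u)+C\cD\le\cN+C\cD .
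\end{gathered}
\end{equation}
Fix $0<\eps<1$. Sum \eqref{E:pohozaev} over $k$, and apply Young's inequality
and \eqref{E:slice2} to the last term of \eqref{E:virial-y}. With the first
line of \eqref{E:two-bounds}, this gives
\begin{align*}
 \int\psi|\nabla_zu|^2&\le m\cE+\eps\cN+C_\eps\cD,\\
 \int\psi\bigl(|\nabla_yu|^2-|y|^2u^2\bigr)&\le d\cE+\eps\cN+C_\eps\cD .
\end{align*}
Now insert the decomposition
\begin{equation}\label{E:decomposition}
 |\nabla u|^2+Wu^2
 =|\nabla_zu|^2+\bigl(|\nabla_yu|^2-|y|^2u^2\bigr)-\bigl(d-2|y|^2\bigr)u^2
\end{equation}
into \eqref{E:nehari}. By \eqref{E:slice3} and \eqref{E:two-bounds}, there is
$c>0$, independent of $\eps$, such that
$$
 \cN\le N\cE+2\eps\cN-c\,\cN+C_\eps\cD\le(1+2\eps-c)\cN+C_\eps\cD .
$$
Taking $\eps<c/2$, we conclude that $\cN\le C\cD$.

Condition \eqref{L2} gives $sg(s)\ge G(s)\ge c\,s^{2^*}$ on $(0,M]$. Let
$J_R:=\int_{\R^m}\psi_Ru_*^{2^*}\dd z$. Then \eqref{E:slice3} and H\"older's
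inequality yield
$$
 J_R\le C\cN\le C\cD\le CR^{-2}J_R^{(N-2)/N}R^{2m/N}.
$$
Hence $J_R\le CR^{m-N}=CR^{-d}$. This is impossible for large $R$, because
$J_R$ is positive and increasing.
\end{proof}

\section{Symmetry in the free variables}\label{sec:symmetry}

\begin{proof}[Proof of Theorem~\ref{T:symmetry}]
The assertions about $y$ are Lemma~\ref{L:y-symmetry}. Let $U$ be the extension
of $u$. By Lemma~\ref{L:envelope}, the function $\Gamma$ in
\eqref{E:extension-bounds} belongs to $L^2(\R^N)$.

\smallskip
\noindent\emph{Step 1: $b<0$.}
Otherwise $b\equiv0$ and $U\equiv u$. Use \eqref{E:stable} with
$\xi=\varphi(x)\chi(r/R)$, where $\varphi\in C_c^\infty(\R^N)$ and
$0\ne\chi\in C_c^\infty(1,2)$, and let $R\to\infty$. This shows that the form
of $A-g'(u)$ is nonnegative on $X$. It vanishes at $\partial_{z_1}u\in X$,
hence also at $|\partial_{z_1}u|$, which therefore solves the linearized
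equation. By the strong maximum principle $\partial_{z_1}u$ does not change
sign. This is impossible for a positive function in $L^2$.

\smallskip
\noindent\emph{Step 2: $b\in L^2(\mathrm d\omega)$.}
The function $\mathcal H(r):=\int_{\R^N}(\frac12U_r^2-e(U))\dd x$ is bounded by
$C\|\Gamma\|_2^2$. The equation gives $\mathcal H'(r)=r\int_{\R^N}b^2\dd x$.
Hence $\int_\Omega b^2\dd\omega<\infty$.

\smallskip
\noindent\emph{Step 3: the rotation field.}
Fix $k$, and put $\tau:=z_kb-U_k$ and $\zeta:=\tau/b$. By
\eqref{E:L-identities}, $\cL\tau=\cL b=0$. Therefore
$$
 \operatorname{div}\bigl(rb^2\nabla\zeta\bigr)=0\qquad\hbox{in }\Omega .
$$
Testing with $\chi^2\zeta$ gives
\begin{equation}\label{E:BCN}
 \int_\Omega\chi^2b^2|\nabla\zeta|^2\dd\omega
 \le4\int_\Omega\tau^2|\nabla\chi|^2\dd\omega
\end{equation}
for Lipschitz $\chi$ with compact support in $\Omega$. The function $\tau$ is
locally bounded up to $\{r=0\}$, which has zero capacity. So \eqref{E:BCN}
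holds for all Lipschitz $\chi$ with bounded support. By Step~2,
$$
 \int_{\{|(x,r)|<R\}}\tau^2\dd\omega
 \le2R^2\int_\Omega b^2\dd\omega+CR^2\|\Gamma\|_2^2\le CR^2 .
$$
For the logarithmic cutoff $\chi$ between the radii $R$ and $R^2$, the
right-hand side of \eqref{E:BCN} is thus $O(1/\log R)$. Hence $\zeta$ is a
constant, which we call $a_k$.

With $a:=(a_1,\dots,a_m)$, we have proved that
$\nabla_{z,r}U=b\cdot(z-a,r)$. So $U(y,\cdot,\cdot)$ is constant on every
hemisphere centered at $(a,0)$. Letting $r\to0$ along a hemisphere gives
$u(y,z)=U(y,a,|z-a|)$. This is strictly decreasing in $|z-a|$, because $b<0$.
\end{proof}

\section{Edge solitons near the two Sobolev exponents}\label{sec:existence}

In this section and the next, $g(u)=u^p$ and $m\ge3$. We write
$$
 \kappa:=\frac12-\frac1{p+1},\qquad
 \bar u(z):=\int_{\R^d}\phi_0u\dd y,\qquad
 Q_y:=\int_{\R^m}\int_{\R^d}\bigl(|\nabla_yu|^2+Wu^2\bigr)\dd y\dd z .
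$$
Projecting \eqref{E:zero} onto $\phi_0$ gives
\begin{equation}\label{E:projected}
 -\Delta\bar u=\int_{\R^d}\phi_0u^p\dd y\qquad\hbox{in }\R^m .
\end{equation}

\subsection{Global identities}
The following lemma extends the identities behind
\cite[Theorem~1.1(iii)]{CWZZ} slightly beyond $L^2$.

\begin{lemma}[Anisotropic Pohozaev identities]\label{L:global}
Let $u\in L^{p+1}(\R^N)$ be a solution with $R^{-2}\int\psi_Ru^2\to0$ as
$R\to\infty$. Then
\begin{equation}\label{E:Qy}
 0<Q_y=(1-m\kappa)\int u^{p+1},
\end{equation}
and in particular $p<p_m$. If $u\in L^2(\R^N)$, then also
\begin{equation}\label{E:moment}
 \int\bigl(d-2|y|^2\bigr)u^2=(N\kappa-1)\int u^{p+1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:gap} and monotone convergence in \eqref{E:nehari},
$Q_y+\int|\nabla_zu|^2=\int u^{p+1}$. Hence $z\mapsto\int e(u)\dd y$ is
integrable, with integral $\kappa\int u^{p+1}$. The function
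$|z||\nabla\psi_R|$ is uniformly bounded and tends to zero pointwise. So
\eqref{E:virial-z} gives $\int|\nabla_zu|^2=m\kappa\int u^{p+1}$, which proves
the equality in \eqref{E:Qy}. If $Q_y=0$, then $u=\phi_0\bar u$ by
\eqref{E:gap}, and $-\Delta\bar u=\phi_0^{p-1}\bar u^p$. This is absurd, since
the left-hand side does not depend on $y$.

If $u\in L^2$, then \eqref{E:virial-y} gives
$\int(|\nabla_yu|^2-|y|^2u^2)=d\kappa\int u^{p+1}$. Now \eqref{E:moment}
follows from \eqref{E:decomposition}.
\end{proof}

\subsection{Two rescalings and their resolvents}
We treat both parts of Theorem~\ref{T:existence} together. Let
$n\in\{m,N\}$, $0<\eps\le1$, and define
\begin{align*}
 n=m:&\quad u=\eps^{\frac1{p-1}}w(y,\sqrt\eps z),&
 A_\eps&:=\eps^{-1}(-\Delta_y+W)-\Delta_z,& \varrho&:=\jp z,\\
 n=N:&\quad u=\eps^{-\frac1{p-1}}w(x/\sqrt\eps),&
 A_\eps&:=-\Delta+\eps(\eps|y|^2-d),& \varrho&:=\jp x.
\end{align*}
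In both cases $Au=u^p$ is equivalent to $A_\eps w=w^p$. Let $Y_\sigma$ be the
Banach space of continuous block-radial functions with finite norm
$\|\varrho^\sigma w\|_\infty$.

By Mehler's formula, the heat kernel of $-\Delta_y+W$ is
$$
 k_t(y,y')=\bigl(\pi(1-e^{-4t})\bigr)^{-d/2}
 \exp\Bigl(-\frac{\coth t}4|y-y'|^2-\frac{\tanh t}4|y+y'|^2\Bigr),
$$
and $k_\infty(y,y')=\phi_0(y)\phi_0(y')$. Consequently
\begin{equation}\label{E:mehler}
 k_t\le Ct^{-d/2}e^{-|y-y'|^2/4t}\quad(0<t\le1),\qquad
 k_t\le Ce^{-(|y|^2+|y'|^2)/4}\quad(1\le t\le\infty).
\end{equation}
Let $\mathsf h_t$ be the heat kernel of $\R^m$. The semigroup $K_t^\eps$ of
$A_\eps$ has the kernel
$$
 k_{t/\eps}(y,y')\,\mathsf h_t(z-z')\quad(n=m),\qquad
 \eps^{d/2}k_{\eps t}(\sqrt\eps y,\sqrt\eps y')\,\mathsf h_t(z-z')\quad(n=N).
$$
We define $K_t^0$ by letting $\eps\to0$ in these kernels, and we set
$$
 \cR_{\eps,\nu}:=\int_0^\infty e^{-\nu t}K_t^\eps\dd t,\qquad
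 (\eps,\nu)\in[0,1]^2.
$$
Thus $\cR_{0,0}f=\phi_0\,(-\Delta_z)^{-1}\bar f$ if $n=m$, and
$\cR_{0,0}=(-\Delta)^{-1}$ if $n=N$.

\begin{lemma}[Norm continuity of the resolvents]\label{L:resolvent}
If $\sigma>0$ and $\sigma+2<a<m$, then $(\eps,\nu)\mapsto\cR_{\eps,\nu}$ is
continuous from $[0,1]^2$ to $\mathcal L(Y_a,Y_\sigma)$. For $\eps>0$ and
$f\in Y_a$, one has $(A_\eps+\nu)\cR_{\eps,\nu}f=f$ in distributions.
\end{lemma}

\begin{proof}
In $\R^\ell$ with $\ell>a$, the heat flow of $\jp\xi^{-a}$ is at most
$C(\jp\xi^2+t)^{-a/2}$. We claim that, uniformly in $\eps$,
\begin{equation}\label{E:heat-bound}
 K_t^\eps\varrho^{-a}\le C(\varrho^2+t)^{-a/2}.
\end{equation}
If $n=m$, this holds because $\int k_t\dd y'\le C$ by \eqref{E:mehler}. If
$n=N$ and $\eps t\le1$, the kernel is at most $C$ times the heat kernel of
$\R^N$. If $n=N$ and $\eps t\ge1$, we use $\jp{x'}^{-a}\le\jp{z'}^{-a}$ and the
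second bound in \eqref{E:mehler}:
$$
 K_t^\eps\varrho^{-a}\le Ce^{-|y|^2/4t}(\jp z^2+t)^{-a/2}
 \le C(\jp x^2+t)^{-a/2}.
$$
This proves \eqref{E:heat-bound}. Hence
$\|K_t^\eps\|_{Y_a\to Y_\sigma}\le C(1+t)^{-(a-\sigma)/2}$, which is integrable
in $t$.

By dominated convergence, it remains to show that $\eps\mapsto K_t^\eps$ is
norm continuous for fixed $t>0$. By \eqref{E:heat-bound}, the region
$\{\varrho\ge S\}$ contributes at most $CS^{\sigma-a}$ to the norm. On
$\{\varrho\le S\}$ the kernel is continuous in $\eps$ with values in
$L^1(\mathrm dx')$, uniformly in $x$. For $n=N$ this is so because the region
is compact and the kernel is at most $C_te^{-|x-x'|^2/4t}$. For $n=m$ it is so
because $k_s$ is continuous for $s\in[t,\infty]$ and is bounded there by a
fixed Gaussian in $(y,y')$.

The last assertion follows by integrating the heat equation for
$e^{-\nu t}K_t^\eps f$ over $t>0$.
\end{proof}

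\subsection{The exponent as an unknown}
We solve for the exponent $p$ together with the profile $w$. This removes the
dilation kernel, and no expansion of a reduced energy is needed.

Assume $n=m$, or $n=N$ and $m\ge d+3$. Then $\frac{n-2}2<m-2$. Put
$p_n:=\frac{n+2}{n-2}$, and choose $\sigma$, $a$, and a bounded open interval
$I\ni p_n$ such that
$$
 \frac{n-2}2<\sigma<m-2,\qquad \sigma+2<a<\min\{m,\ \sigma\inf I\}.
$$
Let $\xi\in\R^n$ stand for $z$ if $n=m$ and for $x$ if $n=N$. Define
$$
 w_0:=c_n\phi_0(y)\jp z^{2-m}\quad(n=m),\qquad
 w_0:=c_n\jp x^{2-N}\quad(n=N),
$$
where $c_n>0$ is chosen so that $w_0=\cR_{0,0}w_0^{p_n}$. Let
$Z:=\frac{n-2}2w_0+\xi\cdot\nabla_\xi w_0$. We use the nondegeneracy of the
Aubin--Talenti bubble \cite{Rey,BE}: the solutions in $\dot H^1(\R^n)$ of
$-\Delta v=n(n+2)\jp\xi^{-4}v$ are spanned by the first derivatives and the
dilation derivative of $\jp\xi^{2-n}$.

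\begin{proposition}[Continuation of the bubbles]\label{P:IFT}
There are $\eps_0>0$ and a continuous map
$(\eps,\nu)\mapsto(w_{\eps,\nu},p(\eps,\nu))$ from $[0,\eps_0]^2$ to
$Y_\sigma\times I$, equal to $(w_0,p_n)$ at the origin, with the following
property. For $\eps>0$, the function $w_{\eps,\nu}$ is a positive classical
solution of $(A_\eps+\nu)w=w^{p(\eps,\nu)}$.
\end{proposition}

\begin{proof}
The map $(w,p)\mapsto w_+^p$ is $C^1$ from $Y_\sigma\times I$ to $Y_a$. Indeed,
$t_+^{p-1}$ and $t_+^p\log t_+$ are uniformly continuous on bounded sets, and
the region $\{\varrho\ge S\}$ contributes uniformly little for large $S$
because $a<\sigma\inf I$. By Lemma~\ref{L:resolvent}, the map
$$
 F(w,p;\eps,\nu):=w-\cR_{\eps,\nu}w_+^p
$$
and its derivative in $(w,p)$ are jointly continuous.

At the zero $(w_0,p_n;0,0)$ we have $D_wF=\mathrm{Id}-T$, where
$Tf:=\cR_{0,0}(p_nw_0^{p_n-1}f)$. The image under $T$ of the unit ball of
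$Y_\sigma$ is bounded in $Y_{\sigma'}$ for $\sigma<\sigma'<a-2$, and it is
locally equicontinuous. If $n=m$, it consists of functions of the form
$\phi_0(y)v(z)$. So $T$ is compact on $Y_\sigma$.

If $Tf=f$, then $f$ (or $v$, when $n=m$) is the Newtonian potential of a
function of size $O(\jp\xi^{-4-\sigma})$. It therefore lies in
$\dot H^1(\R^n)$. By nondegeneracy and evenness,
$\ker(\mathrm{Id}-T)=\R Z$. The functional
$$
 \ell(f):=\int_{\R^N}w_0^{p_n-1}Zf\dd x
$$
is bounded on $Y_\sigma$, and $\ell(Z)>0$. Symmetry of $\cR_{0,0}$ gives
$\ell\circ T=\ell$. By the Fredholm alternative, $\mathrm{Id}-T$ is an
automorphism of $\ker\ell$.

Next, symmetry of $\cR_{0,0}$ also gives
$$
 \ell(\partial_pF)=-\frac1{p_n}\int Zw_0^{p_n}\log w_0 .
$$
Under the dilation $\xi\mapsto t\xi$, $w_0\mapsto t^{(n-2)/2}w_0$, the integral
$\int w_0^{p_n+1}$ is unchanged, whereas $\int w_0^{p_n+1}\log w_0$ increases
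by $\frac{n-2}2\log t\int w_0^{p_n+1}$. Differentiating at $t=1$ gives
$$
 (p_n+1)\int Zw_0^{p_n}\log w_0=\frac{n-2}2\int w_0^{p_n+1}>0 .
$$
Thus $D_{(w,p)}F$ is an isomorphism from $\ker\ell\times\R$ onto $Y_\sigma$,
and the implicit function theorem applies. For $\eps>0$ the solution is
positive, because it is nonzero and the kernel of $\cR_{\eps,\nu}$ is positive.
It is classical by elliptic regularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:existence}]
For $0<\eps\le\eps_0$, undoing the scaling of $w_{\eps,0}$ gives a block-radial
solution $u$ of \eqref{E:zero}, with exponent $p=p(\eps,0)$ and
$u\le C\jp z^{-\sigma}$.

Lemma~\ref{L:slices} gives the Gaussian bound and $\bar u\asymp u_*$. By
\eqref{E:projected}, $\bar u$ is the Newtonian potential of a positive function
bounded by $C\bar u^p$. A decay rate $\sigma$ of $\bar u$ can therefore be
improved to any rate below $\min\{p\sigma-2,m-2\}$. Since $(p-1)\sigma>2$ and
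$p(m-2)>m$, finitely many steps give a rate larger than $m/p$. Then
$\bar u\asymp\jp z^{2-m}$. Hence $u\in L^2$, equivalently $u\in X$, if and only
if $m\ge5$. In all cases $u$ satisfies the hypotheses of the first part of
Lemma~\ref{L:global}.

It remains to locate the exponent. By Theorem~\ref{T:liouville} and
Lemma~\ref{L:global},
\begin{equation}\label{E:exponent}
 p_N<p(\eps,0)<p_m\qquad\hbox{for }0<\eps\le\eps_0 .
\end{equation}
Since $p(\cdot,0)$ is continuous and $p(0,0)=p_n$, its values for $\eps>0$
cover an interval $(p_m-\delta,p_m)$ if $n=m$, and an interval
$(p_N,p_N+\delta)$ if $n=N$.
\end{proof}

\section{Nonexistence near the Serrin exponent}\label{sec:serrin}

\begin{proof}[Proof of Theorem~\ref{T:serrin}]
Suppose that there are solutions $u=u_j\in L^2$ with exponents
$p=q_j\downarrow p_*$. By Theorem~\ref{T:symmetry} we may assume that they are
block-radial and decreasing. The constants below do not depend on $j$. Note
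that $\kappa\to1/(2m-2)$ and $m<2m-2<N$. So both $1-m\kappa$ and $N\kappa-1$
have positive limits. Put $\gamma:=2/(p-1)$, so that $\gamma\to m-2$.

\smallskip
\noindent\emph{Step 1: the projection is small.}
By \eqref{E:projected} and Jensen's inequality, $-\Delta\bar u\ge c\,\bar u^p$.
Let $F(\rho):=\int_{|z|<\rho}\bar u^p\dd z$. For $t\ge\rho$ we have
$-\bar u'(t)\ge cF(\rho)t^{1-m}$, and so $\bar u(\rho)\ge cF(\rho)\rho^{2-m}$.
With $\delta_j:=p(m-2)-m\downarrow0$, this gives
$F'\ge cF^p\rho^{-1-\delta_j}$. Integrating $F'/F^p$ over $(\rho,\infty)$, we
find $F(\rho)^{p-1}\le C\delta_j\rho^{\delta_j}$. Since
$\rho^m\bar u(\rho)^p\le CF(\rho)$, it follows that
$\bar u(z)\le o(1)\,|z|^{-\gamma}$, uniformly in $z$. As $m/2<m-2<m$,
\begin{equation}\label{E:small-projection}
 \int_{|z|<1}\bar u\dd z+\int_{|z|>1}\bar u^2\dd z\longrightarrow0 .
\end{equation}

\smallskip
\noindent\emph{Step 2: the energy is small.}
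Write $\|u\|_X^2:=\int(|\nabla u|^2+|y|^2u^2+u^2)$. By \eqref{E:moment},
$\int u^{p+1}\le C\|u\|_2^2$. Hence
$$
 \|u\|_X^2=\int u^{p+1}+(d+1)\|u\|_2^2\le C\|u\|_2^2 .
$$
The energy spaces of $\R^d\times\{|z|<1\}$ and of $\R^d$ embed compactly in
$L^2$. On both $L^2$ spaces, $f\mapsto\int\phi_0|f|$ is a continuous norm. We
apply Ehrling's lemma on $\R^d\times\{|z|<1\}$ and on each slice with $|z|>1$.
For every $\eps>0$ this gives
$$
 \|u\|_2^2\le\eps\|u\|_X^2
 +C_\eps\Bigl(\int_{|z|<1}\bar u\dd z\Bigr)^2+C_\eps\int_{|z|>1}\bar u^2\dd z .
$$
Taking $\eps$ small and using \eqref{E:small-projection}, we obtain
$\|u_j\|_X\to0$.

\smallskip
\noindent\emph{Step 3: there is no concentration.}
We use the weighted energy of Giga and Kohn \cite{GK}. Let
$w(x,\rho):=\rho^\gamma u(\rho x)$, $W_\rho:=\rho^4|y|^2-d\rho^2$, and
$\mathrm d\mu:=e^{-|x|^2/2}\dd x$. Then
$$
 \rho\,\partial_\rho w=-\Delta w+x\cdot\nabla w+(W_\rho+\gamma)w-w^p .
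$$
Set $h(\rho):=\int w^2\dd\mu$ and
$$
 E(\rho):=\int\Bigl(\frac12|\nabla w|^2+\frac12(W_\rho+\gamma)w^2
 -\frac{w^{p+1}}{p+1}\Bigr)\dd\mu .
$$
Multiplying the equation by $\partial_\rho w$ and by $w$, and using H\"older's
inequality, we find
\begin{align*}
 E'&=\rho\int(\partial_\rho w)^2\dd\mu
     +\frac12\int(\partial_\rho W_\rho)w^2\dd\mu\ge-d\rho\,h,\\
 \frac\rho2h'&=2E-2\kappa\int w^{p+1}\dd\mu\le2E-c\,h^{(p+1)/2}.
\end{align*}
Fix $\rho_0\in(0,1]$. Since $h(0^+)=0$, the maximum $h_*$ of $h$ on
$(0,\rho_0]$ is attained at a point $\rho_*$ where $h'\ge0$. By Step~2,
$E(\rho_0)\le o(1)$ as $j\to\infty$. Therefore
\begin{equation}\label{E:hstar}
 c\,h_*^{(p+1)/2}\le2E(\rho_*)\le2E(\rho_0)+d\rho_0^2h_*
 \le o(1)+d\rho_0^2h_* .
\end{equation}
Suppose that $u_j(0)\to\infty$ along a subsequence. At
$\rho_j:=u_j(0)^{-1/\gamma}\to0$ we have $w\le w(0,\rho_j)=1$. The gradient
estimate then gives $h_*\ge h(\rho_j)\ge c_1>0$ for large $j$, with $c_1$
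independent of $\rho_0$. For small $\rho_0$ this contradicts \eqref{E:hstar}.
So $\|u_j\|_\infty=u_j(0)$ is bounded. Step~2 and the local estimate for
subsolutions now give $\|u_j\|_\infty\to0$.

\smallskip
\noindent\emph{Step 4: there are no small solutions.}
Test the equation with $u^\perp:=u-\phi_0\bar u$. By \eqref{E:gap},
$$
 Q_y\le\int u^pu^\perp\le\|u^p\|_2\,(Q_y/2)^{1/2}.
$$
Hence $Q_y\le\frac12\|u\|_\infty^{p-1}\int u^{p+1}$. By \eqref{E:Qy}, this
means $1-m\kappa\le\frac12\|u_j\|_\infty^{p-1}\to0$, a contradiction.
\end{proof}

\section{The continuation theory as an application}\label{sec:application}

\begin{proof}[Proof of Corollary~\ref{C:continuum}]
(i) The function $sg-2G$ vanishes at zero and has derivative $sg'-g>0$, so
$(\mathbf G_4)$ holds. The quotient $sg'/g$ is continuous, exceeds $1$, and
tends to $\alpha-1>1$ at zero. Hence \eqref{L1} holds on every interval
$(0,M]$. A nontrivial nonnegative solution is positive by the strong maximum
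principle, so Theorem~\ref{T:liouville} gives $(\mathbf G_3)$. A positive
classical solution in $X$ satisfies $-\Delta u\le C(1+u^{\beta-2})u$ with
$\beta$ subcritical. It is bounded by Moser iteration, and (Z) follows.

(ii) Use Proposition~\ref{P:IFT} with $n=m$, taking $\eps_0$ so small that
$\bar w_{\eps,\nu}(0)\ge\frac12\bar w_0(0)$. By \eqref{E:exponent} we can fix
$p\in(p(\eps_0,0),p_m)$, and then $\eps_1\in(0,\eps_0)$ with $p(\eps_1,0)>p$.
For every small $\nu\ge0$, continuity provides
$\eps_\nu\in(\eps_1,\eps_0)$ with $p(\eps_\nu,\nu)=p$. Undoing the scaling
gives positive block-radial functions $u_\nu$ such that
$$
 (A+\eps_\nu\nu)u_\nu=u_\nu^p,\qquad u_\nu\le S,\qquad \bar u_\nu(0)\ge c>0,
$$
where $S$ and $c$ do not depend on $\nu$.

The proof of Lemma~\ref{L:envelope} applies to $u_\nu$. Together with
$u_\nu\le C\jp z^{-\sigma}$ and $(p+1)\sigma>m$, it gives $u_\nu\in L^{p+1}$.
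Testing with $\psi_Ru_\nu$ yields
$(\eps_\nu\nu-CR^{-2})\int\psi_Ru_\nu^2\le\int u_\nu^{p+1}$. Hence
$u_\nu\in L^2$, and so $u_\nu\in X$, for $\nu>0$.

Finally, fix $2<\beta<2N/(N-2)$. Define $g(s):=s^p$ for $s\le S$ and
$g'(s):=pS^{p-1}(s/S)^{\beta-2}$ for $s\ge S$. Then $(\mathbf G_1)$ and
$(\mathbf G_2)$ hold with $\alpha=p+1$, and $(\mathbf G_4)$ holds because $g$
is strictly convex. Every $u_\nu$ solves \eqref{E:lambda} for this $g$, with
$\lambda=-d+\eps_\nu\nu$. The function $u_0$ violates $(\mathbf G_3)$, and also
(Z) when $m\ge5$. Any sequence $\nu_j\downarrow0$ gives the remaining
assertion.
\end{proof}

These results describe the two ends of the window \eqref{E:window}, except for
the lower end when $m=d+2$, where $p_N=p_*$. We have not determined whether
edge solitons exist for every $p\in(p_N,p_m)$ when $m\ge d+3$. Unbounded
solutions of \eqref{E:zero} are not treated here, nor are the turning points of
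the mass along the continuum of \cite{Zhong}.

\end{document}
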